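\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CMV}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[A Spectral Formula for Transport on the Half-Line]{A Spectral Formula for Transport on the Half-Line and the Classification of Quantum Intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the spectral measure of an arbitrary half-line CMV matrix governs the spreading of the wavepacket. Up to absolute constants, the time-averaged probability of lying beyond the first $L$ sites at time $T$ is a vacancy probability, at scale $1/T$, for the $L$-particle Coulomb gas on the spectral measure. This gives a formula for all transport exponents. It also shows that time-averaged transport on the half-line is irreversible. Conversely, we prove that irreversibility and finite speed are the only restrictions on a power-law scale. We deduce a complete description of the possible upper and lower transport exponents, as functions of the moment, jointly with the Hausdorff and packing dimensions of the spectral measure. Every possibility is realized by a quantum walk with rotation coins. The formula and the irreversibility also hold for Jacobi matrices, and hence for discrete half-line Schr\"odinger operators.
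\end{abstract}

\maketitle

\section{Introduction}

A quantum walk on the half-line is the iteration of a unitary operator assembled from one $2\times2$ coin per site. Cantero, Gr\"unbaum, Moral, and Vel\'azquez \cite{CGMV} identified this operator as a CMV matrix. By Verblunsky's theorem, it is therefore encoded in one probability measure $\mu$ on the unit circle, and $\mu$ determines how fast the walker spreads. The problem of reading the spreading rate from the spectral measure goes back to Guarneri \cite{G}.

The classical results on this problem are lower bounds. They involve the Hausdorff dimension \cite{C,G,L}, the packing dimension \cite{GS1}, and the generalized dimensions \cite{BGT} of $\mu$; see \cite{DFV} for discrete time. The Hausdorff and packing dimensions cannot give upper bounds, since pure point spectrum is compatible with almost ballistic motion \cite{CFV,DJLS}. Upper bounds have come instead from self-similarity \cite{BS,GS2} or from solutions of the difference equation. The latter control the slow part of the wavepacket \cite{KKL} and its front \cite{DT}, and they identify the exponent of the front for the Fibonacci Hamiltonian \cite{DGY}.

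The growth of all moments has been computed in special models, such as random polymers \cite{JS} and growing sparse potentials \cite{T2}. Damanik, Erickson, Fillman, Hinkle, and Vu \cite{DEFHV} did this for CMV matrices and quantum walks with sparse, high barriers. In their model the spreading rate depends on the moment used to measure it. This phenomenon, found numerically by Guarneri and Mantica \cite{GM}, is called \emph{quantum intermittency}. These works leave two general questions. Which feature of $\mu$ determines transport? Which kinds of transport, and of intermittency, can occur? We answer both for half-line CMV matrices.

\bigskip

We now fix notation and state the results. Write $\Z_0=\{0,1,\dots\}$ and $\Z_+=\{1,2,\dots\}$. For $\alpha$ in the open unit disk $\D$, let
\[
\Theta(\alpha)=\begin{pmatrix}\overline\alpha&\rho\\ \rho&-\alpha\end{pmatrix},\qquad \rho=\sqrt{1-|\alpha|^2}.
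\]
The \emph{CMV matrix} with Verblunsky coefficients $(\alpha_n)\in\D^{\Z_0}$ is the unitary operator
\[
\CMV=\big(\Theta(\alpha_0)\oplus\Theta(\alpha_2)\oplus\cdots\big)\big(1\oplus\Theta(\alpha_1)\oplus\Theta(\alpha_3)\oplus\cdots\big)
\]
on $\ell^2(\Z_0)$. Let $\mu$ be the spectral measure of the cyclic vector $\delta_0$. The map $\CMV\mapsto\mu$ is a bijection onto the probability measures on $\partial\D$ with infinite support \cite{S}.

For $t\in\Z_0$ and $T\ge1$, put
\[
a(n,t)=|\langle\delta_n,\CMV^t\delta_0\rangle|^2,\qquad
\widetilde a(n,T)=(1-e^{-2/T})\sum_{t\ge0}e^{-2t/T}a(n,t).
\]
The \emph{outside probabilities}, without and with time averaging, are
\[
Q(L,t)=\sum_{n\ge L}a(n,t),\qquad P(L,T)=\sum_{n\ge L}\widetilde a(n,T).
\]
For $p>0$, the moments are $\langle|X|^p\rangle(T)=\sum_n(n^p+1)\widetilde a(n,T)$, and the \emph{transport exponents} are
\[
\widetilde\beta^+(p)=\limsup_{T\to\infty}\frac{\log\langle|X|^p\rangle(T)}{p\log T},\qquad
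\widetilde\beta^-(p)=\liminf_{T\to\infty}\frac{\log\langle|X|^p\rangle(T)}{p\log T}.
\]
Using $a$ in place of $\widetilde a$ gives the unaveraged exponents $\beta^\pm(p)$. We write $\dim_{\rm H}^+\mu$ and $\dim_{\rm P}^+\mu$ for the least Hausdorff and packing dimensions of a Borel set of full $\mu$-measure.

The object that governs transport is the \emph{Coulomb gas}, or orthogonal polynomial ensemble \cite{K}, of $\mu$. For $L\in\Z_+$, it is the probability measure
\[
\frac1{L!\,D_L}\prod_{1\le j<k\le L}|z_j-z_k|^2\,d\mu(z_1)\cdots d\mu(z_L)
\]
on $(\partial\D)^L$, where $D_L$ is a normalizing constant. Let $\E_L$ be the corresponding expectation. For $T>0$, define the \emph{vacancy function}
\begin{equation}\label{e:G}
G(L,T)=\int_{\partial\D}\E_L\Bigg[\prod_{j=1}^L\min\{1,T|z-z_j|\}^2\Bigg]d\mu(z).
\end{equation}
Only particles within distance $1/T$ of $z$ affect the product. Thus $G(L,T)$ is a softened probability that the gas leaves the $1/T$-neighborhood of a $\mu$-random point empty.

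\begin{theorem}\label{t:formula}
For every CMV matrix, every $L\in\Z_+$, and every $T\ge1$,
\[
\frac1{400}\,G(L,T/12)\le P(L,T)\le16\,G(L,3T).
\]
In particular, for every $p>0$, the exponents $\widetilde\beta^+(p)$ and $\widetilde\beta^-(p)$ are the upper and lower limits, as $T\to\infty$, of
\[
\frac1{p\log T}\log\Big(1+\sum_{L\ge1}L^{p-1}G(L,T)\Big).
\]
\end{theorem}

There is no hypothesis on $\mu$, no additive error, and no loss of a power of $L$ or $T$. The estimate therefore sees arbitrarily small tails of the wavepacket, which is where intermittency arises. Since the integrand in \eqref{e:G} increases with $T$, we obtain a law of irreversibility.

\begin{theorem}\label{t:irrev}
For every CMV matrix, every $L\ge1$, and all $1\le T\le T'$,
\[
P(L,T)\le6400\,P(L,T').
\]
Moreover, for each fixed $p>0$, the moment $\langle|X|^p\rangle(T)$ is bounded in $T$ if and only if $\CMV$ has an orthonormal basis of eigenvectors $\phi_k$ with
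\[
\sum_k|\phi_k(0)|^2\sum_nn^p|\phi_k(n)|^2<\infty.
\]
\end{theorem}

Irreversibility does not follow from unitarity, finite speed, and averaging alone. For example, take the cyclic shift along a loop in $\Z^2$ that starts at the origin, runs out to distance $2L$, returns, and then fills a fixed fraction of the ball of radius $L$. The averaged probability outside that ball is of order $1$ at $T=L$, and of order $1/L$ for large $T$. For localization criteria in general dimension, see \cite{T1}.

Our next result says that there are no further laws on a power-law scale. A \emph{profile} is a function $\Phi:[1,\infty)^2\to[0,1]$ such that $\Phi(L,T)$ is nonincreasing in $L$, nondecreasing in $T$, and zero for $L>T$. We say that $P$ \emph{follows} $\Phi$ if, for each $\varepsilon\in(0,1)$, all sufficiently large $T$, and all $L\ge T^\varepsilon$,
\begin{equation}\label{e:follows}
T^{-\varepsilon}\Phi(L^{1+\varepsilon},T^{1-\varepsilon})\le P(L,T)\le T^{\varepsilon}\Phi(L^{1-\varepsilon},T^{1+\varepsilon})+T^{-1/\varepsilon}.
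\end{equation}
The same definition applies to $Q$, with $T$ an integer.

\begin{theorem}\label{t:profile}
For every CMV matrix, $P$ follows a profile. Conversely, for every profile $\Phi$ there is a CMV matrix with pure point spectrum for which both $P$ and $Q$ follow $\Phi$.
\end{theorem}

A refinement of the construction classifies quantum intermittency, together with its relation to the dimensions of $\mu$.

\begin{theorem}\label{t:class}
Let $b^-\le b^+$ be functions from $(0,\infty)$ to $[0,1]$, and let $0\le d^-\le d^+$. Put $f_\pm(p)=p\,b^\pm(p)$ and $f_\pm(0)=0$. There is a CMV matrix with
\[
\widetilde\beta^-=b^-,\qquad\widetilde\beta^+=b^+,\qquad\dim_{\rm H}^+\mu=d^-,\qquad\dim_{\rm P}^+\mu=d^+
\]
if and only if, for both choices of sign,
\begin{align}
f_\pm(\theta p+(1-\theta)q)&\le\theta f_\pm(p)+(1-\theta)f_+(q)&&(p,q\ge0,\ 0\le\theta\le1),\label{e:holder}\\
d^\pm&\le b^\pm(p)&&(p>0).\label{e:guarneri}
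\end{align}
In that case one may also arrange that $\beta^\pm=b^\pm$.
\end{theorem}

Condition \eqref{e:holder} is H\"older's inequality, and \eqref{e:guarneri} consists of the bounds of Guarneri--Combes--Last and Guarneri--Schulz-Baldes. The new assertion is that these conditions suffice. The examples of \cite{DEFHV} form the one-parameter family $b^-(p)=(p+1)/(p+1/\eta)$, $b^+\equiv1$, $d^-=\eta$. Theorem~\ref{t:class} also gives intermittency with true limits. Indeed, a function $b$ with values in $[0,1]$ occurs as $\beta^\pm=\widetilde\beta^\pm$ exactly when $p\,b(p)$ is convex.

The proof of Theorem~\ref{t:formula} does not use transfer matrices. It starts from the familiar fact that $Q(L,t)$ is the error in a polynomial approximation problem. Gram's formula and Andr\'eief's identity turn this error into a positive average over configurations of $L+1$ points. The same device underlies volume sampling in numerical linear algebra \cite{DRVW}. The main new step is a two-sided estimate for a single configuration that is uniform in the number and positions of the points. Theorem~\ref{t:class} is a dynamical counterpart of Barral's solution of the inverse problem in multifractal analysis \cite{B}, though the construction is different.

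\begin{remark}
Theorems~\ref{t:formula} and~\ref{t:irrev} also hold for bounded Jacobi matrices in continuous time; see Appendix~\ref{a:jacobi}. Through the Lanczos algorithm, they therefore apply to the spread complexity \cite{BCMW} of a state under a bounded Hamiltonian. We show there as well that irreversibility holds with constant $1$ for Cauchy time averages. We do not know whether this is so for exponential averages. We make no claim about whole-line operators. The matrices in Theorems~\ref{t:profile} and~\ref{t:class} are specified through $\mu$, and, as in \cite{DEFHV}, we do not require $\sup_n|\alpha_n|<1$.
\end{remark}

\subsection{Quantum Walks on $\Z_+$}

The state space of a half-line walk has the orthonormal basis $\delta_0\otimes e_\downarrow$, $\delta_1\otimes e_\uparrow$, $\delta_1\otimes e_\downarrow$, $\delta_2\otimes e_\uparrow,\dots$. Given coins $C_n=(c_n^{jk})\in{\rm U}(2)$ for $n\in\Z_+$, one step of the walk sends $\delta_0\otimes e_\downarrow$ to $\delta_1\otimes e_\uparrow$, and
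\begin{align*}
\delta_n\otimes e_\uparrow&\mapsto c_n^{11}\,\delta_{n+1}\otimes e_\uparrow+c_n^{21}\,\delta_{n-1}\otimes e_\downarrow,\\
\delta_n\otimes e_\downarrow&\mapsto c_n^{12}\,\delta_{n+1}\otimes e_\uparrow+c_n^{22}\,\delta_{n-1}\otimes e_\downarrow.
\end{align*}
Call a measure on $\partial\D$ \emph{symmetric} if it is invariant under $z\mapsto\overline z$ and $z\mapsto-z$. For symmetric $\mu$, all $\alpha_n$ are real and $\alpha_{2n}=0$ \cite[Chapter~1]{S}. In the ordered basis above, $\CMV$ is then the matrix of the walk with coins
\[
C_n=\begin{pmatrix}\rho_{2n-1}&-\alpha_{2n-1}\\ \alpha_{2n-1}&\rho_{2n-1}\end{pmatrix}\in{\rm SO}(2);
\]
see \cite{CGMV,DEFHV}. Site $n$ of the walk corresponds to the indices $2n-1$ and $2n$, and this relabeling affects neither the exponents nor \eqref{e:follows}. All the measures that we construct are symmetric, so we obtain the following.

\begin{theorem}
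Every profile, and every quadruple $(b^-,b^+,d^-,d^+)$ allowed by Theorem~\ref{t:class}, is realized by a quantum walk on $\Z_+$ with coins in ${\rm SO}(2)$ and initial state $\delta_0\otimes e_\downarrow$. This holds with and without time averaging.
\end{theorem}

Section~\ref{s:bg} derives the representation by point configurations and defines the model measures. Section~\ref{s:lower} proves the lower bounds, first in general and then for the model. Section~\ref{s:upper} does the same for the upper bounds and completes the proofs. Appendix~\ref{a:cantor} constructs the part of the model that carries its dimension, and Appendix~\ref{a:jacobi} treats Jacobi matrices.

\section{Background and Preparatory Work}\label{s:bg}

\subsection{Outside Probabilities and Polynomial Approximation}

The spectral representation takes $\CMV$ to multiplication by $z$ on $L^2(\mu)$. It takes $\delta_0,\delta_1,\dots$ to the Gram--Schmidt orthonormalization of $1,z,z^{-1},z^2,z^{-2},\dots$ \cite[Section~4.2]{S}. Hence, for $L\in\Z_+$ and $b=\lfloor L/2\rfloor$,
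\begin{equation}\label{e:dist}
Q(L,t)={\rm dist}_{L^2(\mu)}\big(z^t,\ {\rm span}\{z^s:b-L<s\le b\}\big)^2.
\end{equation}
We say that the Laurent polynomial $\sum_{|s|\le N}c_sz^s$ has degree at most $N$, and we write $\|\cdot\|_\infty$ for the supremum norm on $\partial\D$. By \eqref{e:dist},
\begin{equation}\label{e:approx}
Q(2N+1,t)=\min_{\deg q\le N}\int|z^t-q|^2\,d\mu.
\end{equation}
We also have $Q(L,t)=0$ for $L>2t$, so that
\begin{equation}\label{e:speed}
P(L,T)\le e^{-L/T}.
\end{equation}
Summation by parts gives
\begin{equation}\label{e:parts}
\langle|X|^p\rangle(T)=1+\sum_{L\ge1}\big(L^p-(L-1)^p\big)P(L,T).
\end{equation}

We will localize polynomials with the following standard cutoffs.

\begin{lemma}\label{l:cutoff}
Let $B\subset\partial\D$, $0<a\le1$, and $D\in\Z_+$. Put $\gamma=(2D+1)e^{-Da^2/4}$. There is a Laurent polynomial $\chi$ of degree at most $D$ such that $0\le\chi\le1$ on $\partial\D$, $1-\chi\le\gamma$ on $B$, and $\chi\le\gamma$ at angular distance at least $2a$ from $B$.
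\end{lemma}

\begin{proof}
The function $\cos^{2D}(\theta/2)$ has mean at least $1/(2D+1)$, and it is at most $e^{-Da^2/4}$ for $a\le|\theta|\le\pi$. Normalize it to have mean one, and convolve it with the indicator function of the $a$-neighborhood of $B$.
\end{proof}

\subsection{A Parseval Formula for Point Configurations}

Let $L\in\Z_+$, and let $\mathbf z=(z_0,\dots,z_L)\in(\partial\D)^{L+1}$. The positive measure
\[
d\pi_L(\mathbf z)=\frac1{(L+1)!\,D_L}\prod_{0\le j<k\le L}|z_j-z_k|^2\,d\mu(z_0)\cdots d\mu(z_L)
\]
is carried by configurations of distinct points. For $\kappa,a>0$ and $\zeta\in\partial\D$, define
\begin{gather*}
F_\kappa(\zeta)=\prod_{j=0}^L\frac1{|\zeta-z_j|^2+4\sinh^2(\kappa/2)},\qquad
I(\kappa)=\kappa\int_0^{2\pi}F_\kappa(e^{i\theta})\,d\theta,\\
S_k(a)=\prod_{j\ne k}\max\{|z_k-z_j|,a\}^{-2},\qquad S(a)=\sum_{k=0}^LS_k(a).
\end{gather*}
All of these are functions of $\mathbf z$.

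\begin{prop}\label{p:parseval}
For $T>0$, we have $G(L,T)=\int S(1/T)\,d\pi_L$. For $T\ge1$, we have
\[
P(L,T)=\frac{c_{L,T}}{2\pi}\int I(1/T)\,d\pi_L,\qquad\text{where }\ 0.3\le c_{L,T}\le2.
\]
\end{prop}

\begin{proof}
By symmetry, $\int S\,d\pi_L=(L+1)\int S_0\,d\pi_L$. Since
\[
S_0(1/T)\prod_{j=1}^L|z_0-z_j|^2=\prod_{j=1}^L\min\{1,T|z_0-z_j|\}^2,
\]
the first identity follows.

Andr\'eief's identity says that the Gram determinant of $f_1,\dots,f_n\in L^2(\mu)$ equals $\frac1{n!}\int|\det(f_j(z_k))|^2\,d\mu^{\otimes n}$. In particular, $D_L$ is the Gram determinant of $1,z,\dots,z^{L-1}$. For the functions $1,z,\dots,z^{L-1},f$, the determinant under the integral is the Vandermonde determinant times the divided difference $f[z_0,\dots,z_L]$. The squared distance from a subspace is a ratio of Gram determinants, so
\begin{equation}\label{e:gram}
{\rm dist}_{L^2(\mu)}\big(f,\ {\rm span}\{1,\dots,z^{L-1}\}\big)^2=\int\big|f[z_0,\dots,z_L]\big|^2\,d\pi_L.
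\end{equation}
For $s\ge0$, the divided difference of $z^s$ is the complete symmetric polynomial $h_{s-L}(\mathbf z)$. Here $h_n=0$ for $n<0$, and $\sum_nh_nw^n=\prod_j(1-z_jw)^{-1}$. Multiplying by $z^{L-1-b}$ in \eqref{e:dist}, we get $Q(L,t)=\int|h_{t-b-1}|^2\,d\pi_L$.

Let $\kappa=1/T$ and $r=e^{-\kappa}$. Then $|1-rz_j\overline\zeta|^2=r\big(|\zeta-z_j|^2+4\sinh^2(\kappa/2)\big)$, and Parseval's identity gives
\[
\sum_{t\ge0}r^{2t}|h_{t-b-1}|^2=r^{2b+1-L}\int_0^{2\pi}F_\kappa(e^{i\theta})\,\frac{d\theta}{2\pi}.
\]
This proves the second identity with $c_{L,T}=r^{2b+1-L}(1-r^2)/\kappa$. Since $2b+1-L\in\{0,1\}$ and $\kappa\le1$, this number lies between $e^{-1}(1-e^{-2})>0.3$ and $2$.
\end{proof}

\subsection{The Model Measures}\label{ss:model}

Fix a sequence $(d_l)_{l\ge1}$ in $[0,1]$, and put
\[
\cN(T)=\prod_{l\ge1,\ l!\le T}l^{d_l},\qquad T\ge1.
\]
Note that $1\le\cN(T)\le T$. A quantity is \emph{negligible} if it is $O(\tau^{-R})$ for every $R$ as $\tau\to\infty$, uniformly in $t$ and $L$ over the stated ranges. The next proposition is proved in Appendix~\ref{a:cantor}.

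\begin{prop}\label{p:cantor}
There is a symmetric probability measure $\sigma$, supported in $\{z\in\partial\D:|\Re z|\le1/20\}$, with the following properties.
\begin{enumerate}
\item[(a)] The dimensions $\dim_{\rm H}^+\sigma$ and $\dim_{\rm P}^+\sigma$ are the lower and upper limits of $\log\cN(T)/\log T$ as $T\to\infty$.
\item[(b)] For $0\le t\le\tau$, there is a Laurent polynomial $q$ such that $z^t-q$ is negligible on the support of $\sigma$. Both $\deg q$ and $\log\|q\|_\infty$ are at most $\cN(\tau)\tau^{o(1)}$, uniformly in $t$.
\end{enumerate}
\end{prop}

Now let $\Phi$ be a profile such that
\begin{equation}\label{e:compat}
\Phi(L,T)=1\quad\text{whenever }1<L\le\cN(T).
\end{equation}
This is no restriction when $d_l\equiv0$. Set
\[
m_k=\big\lceil2^{\sqrt k}\big\rceil,\qquad A=\{z\in\partial\D:|\Re z|\ge1/2\}.
\]
Thus $m_k$ grows faster than every power of $k$ and slower than every positive power of $2^k$. Let $\lambda_k$ be the counting measure on the $2^k$-th roots of unity that lie in $A$.

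Choose $j_0$ so large that $\sum_{j\ge j_0}6j^{-2}<\pi/4$ and $m_j2^{-j}\le j^{-3}$ for $j\ge j_0$. For $j\ge j_0$ and $1\le k\le j$, choose pairwise disjoint arcs of length $6j^{-3}$ inside $\{e^{i\theta}:0<\theta<\pi/4\}$. Let $\zeta_{k,j}$ be their midpoints, and put
\[
Z_{k,j}=\big\{\zeta_{k,j}\,e^{il2^{-j}}:0\le l<m_k\big\},\qquad w_{k,j}=2^{-\sqrt j}\,\Phi(2^k,2^j).
\]
We call each of the four sets $\pm Z_{k,j}$, $\pm\overline{Z_{k,j}}$ a \emph{cluster} of type $(k,j)$. Let $\lambda_{k,j}$ give mass $1/m_k$ to each point of these four sets. Our model is
\begin{equation}\label{e:model}
\mu=\frac{\nu}{\nu(\partial\D)},\qquad
\nu=\sum_{k\ge1}e^{-m_k}\lambda_k+\sum_{j\ge j_0}\sum_{k=1}^jw_{k,j}\lambda_{k,j}+\sigma.
\end{equation}
The measure $\nu$ is finite and symmetric, and its support is infinite. All our estimates on $Q$ remain valid if the term $\sigma$ is omitted.

A cluster of type $(k,j)$ acts as a timer. The function $z^t$ is nearly constant on it until $t$ is roughly $2^j$, and then starts to oscillate. A polynomial of low degree that copies this oscillation must be very large elsewhere. The first sum in \eqref{e:model} forbids this until the degree is roughly $2^k$. So the cluster releases mass $w_{k,j}$ to distance $2^k$ at time $2^j$.

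\section{Lower Bounds}\label{s:lower}

We first prove the lower bound of Theorem~\ref{t:formula} and derive the dimension bounds from it. We then turn to the model. Positive constants $c,C$ may change from line to line, and in statements about the model they may depend on it.

One cannot bound $I(\kappa)$ from below by evaluating $F_\kappa$ at the points $z_k$, because the losses from many distant points accumulate. Instead, we use two points placed symmetrically about $z_k$. Their geometric mean loses nothing to distant points.

\begin{lemma}\label{l:lower}
For every configuration $\mathbf z$ and $0<\kappa\le1$, we have $I(\kappa)\ge\frac1{18}S(12\kappa)$.
\end{lemma}

\begin{proof}
Fix $k$, and write $z_j=z_ke^{i\theta_j}$ and $r_j=|z_k-z_j|$. Let $2\kappa\le u\le3\kappa$, and put $v=(u+i\kappa)/2$ and $\omega=4\sin^2v$. We use the identities
\[
|\sin(x+iy)|^2=\sin^2x+\sinh^2y,\qquad\sin(x-v)\sin(x+v)=\sin^2x-\sin^2v.
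\]
They give
\begin{align*}
F_\kappa(z_ke^{iu})F_\kappa(z_ke^{-iu})
&=\prod_{j=0}^L\big|4\sin(\tfrac12\theta_j-v)\sin(\tfrac12\theta_j+v)\big|^{-2}\\
&=\prod_{j=0}^L|r_j^2-\omega|^{-2}.
\end{align*}
Since $0<u<\pi$, the number $\sin v$ lies in the first quadrant. The tangent of its argument is $\tanh(\kappa/2)/\tan(u/2)\le1/2$. Hence $0<\arg\omega<\pi/3$. Also $|\omega|\le u^2+4\sinh^2(\kappa/2)\le36\kappa^2$. Therefore
\[
|r_j^2-\omega|^2\le r_j^4-r_j^2|\omega|+|\omega|^2\le\max\{r_j^2,|\omega|\}^2\le\max\{r_j,6\kappa\}^4.
\]
Let $n_k$ be the number of indices $j$, including $k$, with $r_j\le6\kappa$. By the arithmetic--geometric mean inequality,
\[
F_\kappa(z_ke^{iu})+F_\kappa(z_ke^{-iu})\ge2\prod_{j=0}^L\max\{r_j,6\kappa\}^{-2}\ge\frac{2\cdot4^{n_k}}{(12\kappa)^2}\,S_k(12\kappa).
\]
Let $J_k$ be the arc of length $6\kappa$ centered at $z_k$. Integrating over $u$ gives
\[
4^{-n_k}\,\kappa\int_{J_k}F_\kappa\,d\theta\ge\frac1{72}\,S_k(12\kappa).
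\]
If a point lies in exactly $n\ge1$ of the arcs $J_k$, then each of those arcs has $n_k\ge n$. Thus $\sum_k4^{-n_k}\mathbf 1_{J_k}\le n4^{-n}\le1/4$ at that point. Summing over $k$ proves the lemma.
\end{proof}

Since $0.3/(36\pi)>1/400$, Proposition~\ref{p:parseval} now yields
\begin{equation}\label{e:lower}
P(L,T)\ge\frac1{400}\,G(L,T/12),\qquad L\in\Z_+,\ T\ge1.
\end{equation}
This contains the known dimension bounds \cite{DFV,GS1,L}, for the simple reason that $L$ particles can occupy only $L$ small arcs.

\begin{coro}\label{c:dim}
For every CMV matrix and every $p>0$, we have $\dim_{\rm H}^+\mu\le\widetilde\beta^-(p)$ and $\dim_{\rm P}^+\mu\le\widetilde\beta^+(p)$.
\end{coro}

\begin{proof}
Fix $d>0$, and let $B_T$ be the set of $z$ with $\mu\{w:|w-z|\le24/T\}\le T^{-d}$. The points of $B_T$ within distance $12/T$ of a given point have measure at most $T^{-d}$. Hence $G(L,T/12)\ge\mu(B_T)-LT^{-d}$. Taking $L=\lfloor\mu(B_T)T^d/2\rfloor$ in \eqref{e:lower}, we find
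\[
\langle|X|^p\rangle(T)\ge c_p\,\mu(B_T)^{p+1}T^{dp}.
\]
This also holds when $L=0$, since the moment is at least $1$.

The dimensions $\dim_{\rm H}^+\mu$ and $\dim_{\rm P}^+\mu$ are the essential suprema of the lower and upper local dimensions of $\mu$ \cite[Chapter~10]{F}. If $d<\dim_{\rm H}^+\mu$, then $\liminf\mu(B_T)>0$ by Fatou's lemma. If $d<\dim_{\rm P}^+\mu$, then $\mu(B_{2^j})\ge j^{-2}$ for infinitely many $j$ by the Borel--Cantelli lemma. Both claims follow.
\end{proof}

For the model, we prove a lower bound at each individual time.

\begin{theorem}\label{t:modellower}
Let $\mu$ be given by \eqref{e:model}, and let $0<\varepsilon<1$. If $T$ is large enough, $L\ge T^\varepsilon$, and $T\le t\le2T$, then
\[
Q(L,t)\ge T^{-\varepsilon/2}\,\Phi(L^{1+\varepsilon},T^{1-\varepsilon}).
\]
\end{theorem}

\begin{proof}
We may assume $L^{1+\varepsilon}\le T^{1-\varepsilon}$, since otherwise the right side vanishes. Define $k$ and $j$ by $2^k\le L^{1+\varepsilon}<2^{k+1}$ and $2^j\le t<2^{j+1}$. Put $M=2^k$, $m=m_k$, and $N=\lfloor M/k^2\rfloor$. For large $T$, the integer $k$ is large, $k\le j-20$, and $N\ge L$. Let $q$ be the minimizer in \eqref{e:approx}, so that $Q(L,t)\ge c\int|z^t-q|^2\,d\nu$.

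We first replace $q$ by a polynomial with controlled coefficients. As $q$ is an orthogonal projection of $z^t$, we have $\int|q|^2\,d\nu\le\nu(\partial\D)$. Hence $|q|\le Ce^{m/2}$ at the $M$-th roots of unity in $A$. Interpolate $z^Nq$ at $2N+1$ of these points, whose mutual distances are at least $4/M$. Lagrange's formula gives
\[
\|q\|_\infty\le(2N+1)M^{2N}Ce^{m/2}=e^{o(M)}.
\]
All clusters are at angular distance at least $\pi/12$ from $\partial\D\setminus A$. By Lemma~\ref{l:cutoff}, there is a cutoff $\chi$ of degree at most $M/4$ with $1-\chi\le e^{-cM}$ on the clusters and $\chi\le e^{-cM}$ off $A$. Then $\chi q=\sum_{|s|<M/2}c_sz^s$ is bounded by $Ce^{m/2}$ at all $M$-th roots of unity. Using the discrete Parseval identity for the first bound, we obtain
\begin{equation}\label{e:coeff}
\sum_s|c_s|\le C\sqrt M\,e^{m/2}\le e^m,\qquad|q-\chi q|\le e^{-m}\ \text{ on }Z_{k,j}.
\end{equation}

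Next we construct a functional on $Z_{k,j}$ that separates $z^t$ from $\chi q$. Put $\phi=t2^{-j}\in[1,2)$, $y=\sin^2(\phi/2)$, and $n=\lfloor my\rfloor$. Then $n\ge m/5$, and $n$ is a most likely value of the binomial distribution with parameters $m-1$ and $y$. Let
\[
R(x)=\binom{m-1}{n}^{1/2}\Big(\frac{1-x}2\Big)^n\Big(\frac{1+x}2\Big)^{m-1-n}=\sum_{l=0}^{m-1}R_lx^l.
\]
The number $|R(e^{i\theta})|^2$ is the probability of $n$ under the binomial distribution with parameters $m-1$ and $\sin^2(\theta/2)$. It follows that $\sum_l|R_l|^2\le\|R\|_\infty^2\le1$ and $|R(e^{i\phi})|\ge m^{-1/2}$. For $|\theta|\le2^{-20}$, we also have $|R(e^{i\theta})|\le2^{m/2-20n}\le e^{-2m}$.

Define $\Lambda(f)=\sum_lR_lf(\zeta_{k,j}e^{il2^{-j}})$. Then
\[
|\Lambda(z^s)|=|R(e^{is2^{-j}})|,\qquad|\Lambda(f)|^2\le\sum_{z\in Z_{k,j}}|f(z)|^2.
\]
Since $M2^{-j}\le2^{-20}$, the bounds \eqref{e:coeff} imply
\[
|\Lambda(z^t-q)|\ge m^{-1/2}-e^{-m}-\sqrt m\,e^{-m}\ge\tfrac12m^{-1/2}.
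\]
Each point of $Z_{k,j}$ has $\nu$-mass at least $w_{k,j}/m$. Therefore
\[
Q(L,t)\ge c\,m^{-2}w_{k,j}\ge c\,2^{-3\sqrt j}\,\Phi(2^k,2^j).
\]
The theorem follows from the monotonicity of $\Phi$, because $2^{\sqrt j}=T^{o(1)}$.
\end{proof}

\section{Upper Bounds and Proofs of the Main Theorems}\label{s:upper}

The counterpart of Lemma~\ref{l:lower} rests on the convexity of the logarithmic potential between neighboring points.

\begin{lemma}\label{l:upper}
For every configuration $\mathbf z$ of distinct points and $0<\kappa\le1$, we have $I(\kappa)\le16\pi\,S(\kappa/3)$.
\end{lemma}

\begin{proof}
Let $\psi(r)=\log r$ for $r\ge\kappa$, and $\psi(r)=\log\kappa+r/\kappa-1$ for $0\le r\le\kappa$. This function is increasing and concave, and
\begin{equation}\label{e:psi}
\max\{r,\kappa/3\}\le e^{\psi(r)}\le\max\{r,\kappa\}.
\end{equation}
The points $z_j$ cut the circle into $L+1$ arcs. Let $J$ be one of them, with endpoints $z_k$ and $z_l$. Put
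\[
U(\zeta)=\prod_{j\ne k,l}e^{-2\psi(|\zeta-z_j|)},\qquad
V(\zeta)=\prod_{j\in\{k,l\}}\frac1{|\zeta-z_j|^2+4\sinh^2(\kappa/2)}.
\]
By \eqref{e:psi}, $F_\kappa\le UV$. No $z_j$ lies in the interior of $J$, so $|e^{i\theta}-z_j|$ is a concave function of $\theta$ along $J$. Hence $\log U$ is convex along $J$, and $U\le U(z_k)+U(z_l)$ there.

Let $r=|z_k-z_l|$. At each $\zeta$, one of the two factors of $V$ is at most $4\max\{r,\kappa\}^{-2}$. Each factor has integral $\pi/\sinh\kappa\le\pi/\kappa$ over $[0,2\pi]$. Using \eqref{e:psi} again, we obtain
\[
\kappa\int_JF_\kappa\,d\theta\le8\pi\,\frac{U(z_k)+U(z_l)}{\max\{r,\kappa\}^2}\le8\pi\big(S_k(\kappa/3)+S_l(\kappa/3)\big).
\]
Each point is an endpoint of two arcs, so summing over $J$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
The lower bound is \eqref{e:lower}. The upper bound follows from Lemma~\ref{l:upper} and Proposition~\ref{p:parseval}. The formula for the exponents follows from \eqref{e:parts}, since $L^p-(L-1)^p$ is comparable to $L^{p-1}$.
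\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irrev}]
We may take $L$ to be an integer. If $T'\ge36T$, then
\[
P(L,T)\le16\,G(L,3T)\le16\,G(L,T'/12)\le6400\,P(L,T').
\]
If $T\le T'\le36T$, then each averaging weight $(1-e^{-2/T})e^{-2t/T}$ is at most $36$ times the corresponding weight for $T'$. This proves the first claim.

The spectrum of $\CMV$ is simple. Let $\phi_k$ be its normalized eigenvectors, and let $\mu_{\rm c}$ be the continuous part of $\mu$. By Wiener's theorem, $\widetilde a(n,T)\to\sum_k|\phi_k(0)|^2|\phi_k(n)|^2$ as $T\to\infty$. Summing over $n<L$, we see that $P(L,T)$ converges to
\[
P(L,\infty)=\mu_{\rm c}(\partial\D)+\sum_k|\phi_k(0)|^2\sum_{n\ge L}|\phi_k(n)|^2.
\]
By the first claim, $P(L,T)\le6400\,P(L,\infty)$. Together with \eqref{e:parts} and Fatou's lemma, this shows that the $p$th moment is bounded exactly when $\sum_L(L^p-(L-1)^p)P(L,\infty)$ is finite. That is the stated criterion.
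\end{proof}

We return to the model and prove the bound that matches Theorem~\ref{t:modellower}.

\begin{theorem}\label{t:modelupper}
Let $\mu$ be given by \eqref{e:model}, and let $0<\varepsilon<1$. If $\tau$ is large enough, $L\ge\tau^\varepsilon$, and $0\le t\le\tau$, then
\[
Q(L,t)\le C\,\Phi(L^{1-\varepsilon},\tau^{1+\varepsilon})+\tau^{-1/\varepsilon}.
\]
\end{theorem}

\begin{proof}
We may assume $L\le2\tau$, since otherwise $Q(L,t)=0$. By \eqref{e:compat}, we may also assume $\cN(\tau)<L^{1-\varepsilon}$. In view of \eqref{e:approx}, it suffices to approximate $z^t$ by a Laurent polynomial of degree at most $(L-1)/2$.

Put $\ell=\log_2\tau$, and choose $M=2^K$ with $L/8<M\le L/4$. Let $m=m_K$ and $n=\lfloor m/\ell^2\rfloor$. Since $\varepsilon\ell-3\le K\le\ell$, both $m$ and $n$ grow faster than every power of $\ell$, while $m^2=o(L)$. Let $t'\in[0,M)$ be the residue of $t$ modulo $M$. Then
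\[
z^t=z^{t'}+(z^M-1)g(z),
\]
where $g$ is a sum of at most $\tau$ monomials $z^s$ with $0\le s\le\tau$. A divided difference of order $l$ of $z^s$, at points of $\partial\D$, is a sum of $\binom sl$ unimodular terms. Hence every such divided difference of $g$ has modulus at most $\tau^{l+1}$.

Call a cluster of type $(k,j)$ \emph{tame} if $j\le\ell^3$ and at least one of the inequalities $m_k\le n$ and $m_k2^{-j}\le1/(2\tau)$ holds. There are at most $4\ell^6$ tame clusters. For a tame cluster $Z$, let $g_Z$ be the Lagrange interpolant of $g$ at $\min\{n,m_k\}$ points of $Z$. Newton's formula and its remainder give
\[
\deg g_Z<n,\qquad\|g_Z\|_\infty\le(2\tau)^n\le e^{m/10},\qquad|g-g_Z|\le\tau2^{-n}\ \text{ on }Z.
\]
Every other cluster is at angular distance at least $2\ell^{-9}$ from $Z$. Lemma~\ref{l:cutoff} therefore provides $\chi_Z$ of degree at most $m^2$, with $1-\chi_Z\le e^{-m}$ on $Z$ and $\chi_Z\le e^{-m}$ on all other clusters. Define
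\[
h=\sum_{Z\text{ tame}}\chi_Zg_Z,\qquad q_1=z^{t'}+(z^M-1)h.
\]
Then $\deg q_1\le L/4+o(L)$, $\|z^t-q_1\|_\infty\le e^{m/4}$, and $z^t-q_1=(z^M-1)(g-h)$.

We now estimate the error on each part of $\nu-\sigma$. It vanishes on the support of $\lambda_k$ for $k\le K$. So the first sum in \eqref{e:model} contributes at most
\[
e^{m/2}\sum_{k>K}2^ke^{-m_k}\le e^{-m/4},
\]
which is negligible. On a tame cluster, $|g-h|\le\tau2^{-n}+e^{-m/2}$, which is negligible too. On every other cluster, $|h|\le e^{-m/2}$, and hence $|z^t-q_1|\le3$.

The clusters with $j>\ell^3$ have total mass at most $4\sum_{j>\ell^3}j2^{-\sqrt j}$, which is negligible. Each remaining cluster satisfies $m_k>n$ and $2^j<2\tau m_k$. The first inequality gives $\sqrt k\ge\sqrt K-2\log_2\ell-1$, and so $2^k\ge L^{1-\varepsilon}$ for large $\tau$. The second gives $j\le\ell+2+\sqrt j$, and so $2^j\le\tau^{1+\varepsilon}$. For these clusters, $w_{k,j}\le2^{-\sqrt j}\Phi(L^{1-\varepsilon},\tau^{1+\varepsilon})$. Up to a negligible term, we conclude that
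\[
\int|z^t-q_1|^2\,d(\nu-\sigma)\le C\,\Phi(L^{1-\varepsilon},\tau^{1+\varepsilon}).
\]

Finally, let $q_2$ be the polynomial from Proposition~\ref{p:cantor}(b). Since $\cN(\tau)<L^{1-\varepsilon}$, both $\deg q_2$ and $\log\|q_2\|_\infty$ are at most $o(L)$. Choose a cutoff $\chi$ of degree at most $L/8$, with $1-\chi\le e^{-cL}$ on $A$ and $\chi\le e^{-cL}$ on the support of $\sigma$. The polynomial $\chi q_1+(1-\chi)q_2$ has degree at most $(L-1)/2$. It differs negligibly from $q_1$ on $A$, which carries $\nu-\sigma$, and from $q_2$ on the support of $\sigma$. This proves the theorem.
\end{proof}

\begin{coro}\label{c:follows}
For the measure \eqref{e:model}, with or without $\sigma$, both $Q$ and $P$ follow $\Phi$.
\end{coro}

\begin{proof}
For $Q$, take $T=\tau=t$ in Theorems~\ref{t:modellower} and~\ref{t:modelupper}. The lower bound for $P$ holds because the times in $[T,2T]$ carry a fixed fraction of the averaging weight. For the upper bound, apply Theorem~\ref{t:modelupper} with $\varepsilon/3$ in place of $\varepsilon$ and with $\tau=T^{1+\varepsilon/3}$. The times beyond $\tau$ have weight at most $e^{-2\tau/T}$.
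\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
Given $\CMV$, put $\Phi(L,T)=\sup_{1\le T'\le T}P(L,T')$ for $L\le T$, and $\Phi(L,T)=0$ otherwise. This is a profile. The lower bound in \eqref{e:follows} follows from Theorem~\ref{t:irrev}. The upper bound is immediate for $L\le T^{1+\varepsilon}$, and it follows from \eqref{e:speed} for larger $L$. For the converse, apply Corollary~\ref{c:follows} with $d_l\equiv0$ and with $\sigma$ omitted.
\end{proof}

To pass from profiles to exponents, put
\[
\Phi_p(T)=\max\Big\{1,\ \sup_{L\ge1}L^p\Phi(L,T)\Big\}.
\]

\begin{lemma}\label{l:moments}
If $P$ follows $\Phi$, then $\widetilde\beta^\pm(p)$ are the upper and lower limits of $\log\Phi_p(T)/(p\log T)$. The same holds for $Q$ and $\beta^\pm(p)$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\min\{1,1/(2p)\}$. We claim that, for large $T$,
\begin{equation}\label{e:sandwich}
T^{-C_p\varepsilon}\Phi_p(T^{1-\varepsilon})\le\langle|X|^p\rangle(T)\le T^{C_p\varepsilon}\Phi_p(T^{1+\varepsilon}),
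\end{equation}
where $C_p$ depends only on $p$. The moment is at most $1+2^p\sum L^pP(L,T)$, with $L$ running over powers of two. The terms with $L<T^\varepsilon$ sum to $O(T^{p\varepsilon})$. Those with $L>T^2$ sum to $O(1)$, by \eqref{e:speed}. By \eqref{e:follows}, each of the other $O(\log T)$ terms is at most $T^{(2p+1)\varepsilon}\Phi_p(T^{1+\varepsilon})+1$. This gives the upper bound.

For the lower bound, we estimate $L^p\Phi(L,T^{1-\varepsilon})$ for $L\le T$. If $L<T^{2\varepsilon}$, it is at most $T^{2p\varepsilon}$. Otherwise put $L_1=L^{1/(1+\varepsilon)}\ge T^\varepsilon$. By \eqref{e:follows},
\[
L^p\Phi(L,T^{1-\varepsilon})\le T^{(p+1)\varepsilon}L_1^pP(L_1,T)\le T^{(p+1)\varepsilon}\langle|X|^p\rangle(T).
\]
This proves \eqref{e:sandwich}, and we let $\varepsilon\downarrow0$. The argument for $Q$ is the same. Since $\Phi_p$ is nondecreasing, restricting to integer times does not change the limits.
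\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
By H\"older's inequality, $\log\sum_n(n+1)^p\widetilde a(n,T)$ is convex in $p$. Dividing by $\log T$ and taking upper and lower limits gives \eqref{e:holder}. Corollary~\ref{c:dim} gives \eqref{e:guarneri}.

Conversely, assume both conditions. Then $f_+$ is convex. For $u>0$, let $g_u$ be the lower boundary of the convex hull of the epigraph of $f_+$ and the point $(u,f_-(u))$. Each point of this hull lies on a segment from $(u,f_-(u))$ to the epigraph. So \eqref{e:holder} gives
\[
f_-\le g_u\le f_+,\qquad g_u(u)=f_-(u).
\]
A convex function $g$ on $[0,\infty)$ with $0\le g(p)\le p$ has all its slopes in $[0,1]$. Hence
\begin{equation}\label{e:legendre}
g(p)=\sup_{0\le x\le1}\big(px-g^*(x)\big),\qquad g^*(x)=\sup_{p\ge0}\big(px-g(p)\big)\in[0,\infty].
\end{equation}
In particular, each $g_u$ is $1$-Lipschitz, and so is $f_-=\inf_ug_u$. The infimum is therefore unchanged if $u$ is restricted to the rationals.

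Choose a sequence of pairs $(\gamma_k,e_k)_{k\ge1}$ that runs through $(f_+,d^+)$ and the pairs $(g_u,d^-)$ with $u$ rational, each infinitely often. By \eqref{e:guarneri}, $pe_k\le\gamma_k(p)$. Let $T_1=1$ and $T_k=2^{k!}$ for $k\ge2$. Define $k(T)$ by $T_{k(T)}\le T<T_{k(T)+1}$, and put $d_l=e_{k(l!)}$. With $T_k'=T_{k+1}/2$, we have $\log T_k=o(\log T_k')$. Therefore
\begin{equation}\label{e:N}
T^{d^--o(1)}\le\cN(T)\le T^{d^+},\qquad\cN(T_k')=(T_k')^{e_k+o(1)}.
\end{equation}

Set $\Phi(L,T)=1$ for $L\le\cN(T)$. For larger $L$, set
\[
\Phi(L,T)=\sup\big\{s^{-\gamma_{k(s)}^*(x)}:1<s\le T,\ 0\le x\le1,\ s^x\ge L\big\},
\]
with $\sup\emptyset=0$. This is a profile satisfying \eqref{e:compat}. By \eqref{e:legendre},
\[
\Phi_p(T)=\max\Big\{\cN(T)^p,\ \sup_{1<s\le T}s^{\gamma_{k(s)}(p)}\Big\}.
\]
It follows that $T^{f_-(p)}\le\Phi_p(T)\le T^{f_+(p)}$ for all $T$, and that $\Phi_p(T_k')=(T_k')^{\gamma_k(p)+o(1)}$. Thus $\log\Phi_p(T)/\log T$ has lower limit $f_-(p)$ and upper limit $f_+(p)$.

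Let $\mu$ be the measure \eqref{e:model}. Corollary~\ref{c:follows} and Lemma~\ref{l:moments} give $\widetilde\beta^\pm=\beta^\pm=b^\pm$. Since $\nu-\sigma$ is carried by a countable set, $\mu$ has the same dimensions as $\sigma$. These are $d^-$ and $d^+$, by \eqref{e:N} and Proposition~\ref{p:cantor}(a).
\end{proof}

\appendix

\section{Cantor Measures via Chebyshev Polynomials}\label{a:cantor}

We build $\sigma$ on a subset of a non-autonomous real Julia set. Self-similar spectra, and polynomial Julia sets in particular, were used for dynamical upper bounds in \cite{BS,GS2}. Here the expansion rates tend to infinity, so that the distortion does not affect the exponents.

\begin{proof}[Proof of Proposition~\ref{p:cantor}]
Let $\mathsf T_n(\cos\phi)=\cos n\phi$ be the Chebyshev polynomial. Put
\[
n_l=6\lceil l^{d_l}\rceil,\qquad a_l=2l^{1-d_l},\qquad R_l=a_l\mathsf T_{n_l},\qquad\Omega_l=R_l\circ\cdots\circ R_1,
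\]
and $\Omega_0(x)=x$. Then $a_l\ge2$ and $12l\le a_ln_l\le24l$. Let $J=[-1/2,1/2]$, which corresponds to $\pi/3\le\phi\le2\pi/3$. The set $J\cap R_l^{-1}(J)$ consists of $n_l/3$ disjoint intervals, each mapped onto $J$. On these intervals, $|R_l'|=a_ln_l|\sin n_l\phi|/\sin\phi$ lies between two absolute multiples of $l$. Hence
\[
K_l=\{x:\Omega_k(x)\in J\text{ for }0\le k\le l\}
\]
consists of $\prod_{k\le l}(n_k/3)=e^{O(l)}\cN(l!)$ disjoint intervals of length $e^{O(l)}/l!$. Each contains $n_{l+1}/3$ intervals of $K_{l+1}$.

Let $\sigma_0$ be the probability measure on $K=\bigcap_lK_l$ that gives equal mass to the intervals of each $K_l$. It is even, because $R_1$ is even. Let $\sigma$ be its symmetric lift to $\partial\D$ under $x(z)=5(z+z^{-1})$. Then $\sigma$ is supported where $|\Re z|\le1/20$.

For $x\in K$, an interval about $x$ that is shorter than all intervals of $K_l$ meets at most two of them. One whose radius exceeds all their lengths contains one of them. Both $e^{O(l)}$ and $l+1$ are $(l!)^{o(1)}$, so
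\[
\sigma_0\big([x-1/T,x+1/T]\big)=T^{o(1)}/\cN(T),\qquad x\in K.
\]
The map $x(z)$ is locally bi-Lipschitz on the support of $\sigma$. Part (a) therefore follows from the characterization of $\dim_{\rm H}^+$ and $\dim_{\rm P}^+$ by local dimensions.

For (b), we first show that, for complex $x$,
\begin{equation}\label{e:cheb}
|R_l(x)|\le1\quad\Longrightarrow\quad|x|\le1\ \text{ and }\ |\Im x|\le|\Im R_l(x)|/l.
\end{equation}
Write $x=\cos(\phi+i\psi)$ and $n=n_l$. The hypothesis gives $\cos^2n\phi+\sinh^2n\psi\le1/4$. Thus
\[
n|\sinh\psi|\le|\sinh n\psi|\le\tfrac12\le|\sin n\phi|\le n|\sin\phi|.
\]
It follows that $|x|^2=\cos^2\phi+\sinh^2\psi\le1$. Moreover,
\[
|\Im R_l(x)|=a_l|\sin n\phi\,\sinh n\psi|\ge\tfrac12a_ln|\sinh\psi|\ge l\,|\Im x|,
\]
which proves \eqref{e:cheb}.

Let $l$ be minimal with $l!\ge\tau$, and put $\Omega(z)=\Omega_l(x(z))$. This Laurent polynomial has degree $D=n_1\cdots n_l\le\cN(\tau)\tau^{o(1)}$, and $|\Omega|\le1/2$ on the support of $\sigma$. Iterating the bound $|R_k(x)|\le2k\,(3\max\{1,|x|\})^{n_k}$ gives
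\[
\frac{\log\|\Omega\|_\infty}{D}\le\log10+\sum_{k\ge1}\frac{n_k\log3+\log2k}{n_1\cdots n_k}\le C.
\]

Let $\Gamma$ be the oriented boundary of the annulus $e^{-1/\tau}<|w|<e^{1/\tau}$. We claim that $|\Omega|>1$ on $\Gamma$. Otherwise \eqref{e:cheb} would give $|x(w)|\le1$ and $|\Im x(w)|\le1/l!\le1/\tau$ for some $w=e^{i\theta\pm1/\tau}$. But $|x(w)|\le1$ forces $|\cos\theta|\le1/10$, and then $|\Im x(w)|=10|\sin\theta|\sinh(1/\tau)>9/\tau$.

With $s=\lceil\log^2\tau\rceil$, define
\[
q(z)=\frac1{2\pi i}\oint_\Gamma\frac{w^t}{w-z}\Big(1-\frac{\Omega(z)^s}{\Omega(w)^s}\Big)dw.
\]
The factor in parentheses vanishes at $z=w$, so $q$ is a Laurent polynomial of degree at most $sD$. Since $|w^t|\le e$ on $\Gamma$, Cauchy's formula gives $|z^t-q(z)|\le C\tau|\Omega(z)|^s$ on $\partial\D$. This is at most $C\tau2^{-s}$ on the support of $\sigma$, and at most $C\tau e^{CsD}$ everywhere on $\partial\D$. Part (b) follows.
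\end{proof}

\section{Jacobi Matrices}\label{a:jacobi}

Let $H$ be a bounded Jacobi matrix on $\ell^2(\Z_0)$ with positive off-diagonal entries, and let $\mu$ be the spectral measure of $\delta_0$. Put
\[
a(n,t)=|\langle\delta_n,e^{-itH}\delta_0\rangle|^2,\qquad\widetilde a(n,T)=\frac2T\int_0^\infty e^{-2t/T}a(n,t)\,dt.
\]
Define $Q$, $P$, $G$, $\pi_L$, and $S$ as before, with $\R$ in place of $\partial\D$.

\begin{theorem}
Theorems~\ref{t:formula} and~\ref{t:irrev} hold for $H$. Moreover, for every $L\in\Z_+$, the Cauchy average
\[
\frac1\pi\int_\R\frac{T}{T^2+t^2}\,Q(L,t)\,dt
\]
is a nondecreasing function of $T>0$.
\end{theorem}

\begin{proof}
In the spectral representation, $\delta_0,\dots,\delta_{L-1}$ span the polynomials of degree less than $L$. For distinct real points $x_0,\dots,x_L$, put $\Pi(x)=\prod_j(x-x_j)$ and $c_j=1/\Pi'(x_j)$. By \eqref{e:gram},
\[
Q(L,t)=\int|u(t)|^2\,d\pi_L,\qquad u(t)=\sum_jc_je^{-itx_j}.
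\]
For $\Im z>0$, we have $\int_0^\infty e^{itz}u(t)\,dt=i/\Pi(z)$. With $\kappa=1/T$, Plancherel's theorem gives
\[
P(L,T)=\frac1\pi\int I_\R(\kappa)\,d\pi_L,\qquad I_\R(\kappa)=\kappa\int_\R\frac{dE}{|\Pi(E+i\kappa)|^2}.
\]
Apply Lemmas~\ref{l:lower} and~\ref{l:upper} to the points $e^{ihx_j}$ and the parameter $h\kappa$. Multiply by $h^{2L}$, substitute $\theta=hE$ with $|\theta|\le\pi$, and let $h\downarrow0$. Dominated convergence applies, because $|e^{ihE}-e^{ihx_j}|\ge h|E-x_j|/2$ for small $h$. We obtain
\[
\tfrac1{18}S(12\kappa)\le I_\R(\kappa)\le16\pi\,S(\kappa/3).
\]
This gives Theorem~\ref{t:formula}, and Theorem~\ref{t:irrev} follows as before.

The Cauchy average of $|u|^2$ is $\sum_{j,k}c_jc_ke^{-T|x_j-x_k|}$. Its derivative in $T$ is
\[
-2\int_\R\Big(\sum_{x_j<E}c_je^{Tx_j}\Big)\Big(\sum_{x_k>E}c_ke^{-Tx_k}\Big)dE=2\int_\R W_E(T)W_E(-T)\,dE,
\]
where the equality follows from the residue theorem, with
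\[
W_E(y)=\frac1{2\pi}\int_\R\frac{e^{y(E+is)}}{\Pi(E+is)}\,ds.
\]
We now use the positivity behind Schoenberg's P\'olya frequency functions \cite{Sch}. For $\Pi(E)\ne0$, the function
\[
s\mapsto\frac{\Pi(E)}{\Pi(E+is)}=\prod_j\Big(1+\frac{is}{E-x_j}\Big)^{-1}
\]
is the characteristic function of a linear combination of independent exponential random variables. It is integrable, so Fourier inversion gives $\Pi(E)W_E(y)\ge0$ for all real $y$. Hence $W_E(T)W_E(-T)\ge0$, and the Cauchy average of $|u|^2$ is nondecreasing. Integrating against $\pi_L$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMW} V.~Balasubramanian, P.~Caputa, J.~Magan, Q.~Wu, Quantum chaos and the complexity of spread of states, \emph{Phys. Rev. D} \textbf{106} (2022), 046007.

\bibitem{BGT} J.-M.~Barbaroux, F.~Germinet, S.~Tcheremchantsev, Fractal dimensions and the phenomenon of intermittency in quantum dynamics, \emph{Duke Math. J.} \textbf{110} (2001), 161--193.

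\bibitem{BS} J.-M.~Barbaroux, H.~Schulz-Baldes, Anomalous quantum transport in presence of self-similar spectra, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{71} (1999), 539--559.

\bibitem{B} J.~Barral, Inverse problems in multifractal analysis of measures, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{48} (2015), 1457--1510.

\bibitem{CGMV} M.-J.~Cantero, F.~A.~Gr\"unbaum, L.~Moral, L.~Vel\'azquez, Matrix-valued Szeg\H{o} polynomials and quantum random walks, \emph{Comm. Pure Appl. Math.} \textbf{63} (2010), 464--507.

\bibitem{CFV} C.~Cedzich, J.~Fillman, L.~Vel\'azquez, Absence of ballistic motion and presence of almost-ballistic motion for unitary operators with pure point spectrum, arXiv:2603.03114.

\bibitem{C} J.-M.~Combes, Connections between quantum dynamics and spectral properties of time-evolution operators, in \emph{Differential Equations with Applications to Mathematical Physics}, Academic Press, 1993, 59--68.

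\bibitem{DEFHV} D.~Damanik, J.~Erickson, J.~Fillman, G.~Hinkle, A.~Vu, Quantum intermittency for sparse CMV matrices with an application to quantum walks on the half-line, \emph{J. Approx. Theory} \textbf{208} (2016), 59--84.

\bibitem{DFV} D.~Damanik, J.~Fillman, R.~Vance, Dynamics of unitary operators, \emph{J. Fractal Geom.} \textbf{1} (2014), 391--425.

\bibitem{DGY} D.~Damanik, A.~Gorodetski, W.~Yessen, The Fibonacci Hamiltonian, \emph{Invent. Math.} \textbf{206} (2016), 629--692.

\bibitem{DT} D.~Damanik, S.~Tcheremchantsev, Upper bounds in quantum dynamics, \emph{J. Amer. Math. Soc.} \textbf{20} (2007), 799--827.

\bibitem{DJLS} R.~del Rio, S.~Jitomirskaya, Y.~Last, B.~Simon, Operators with singular continuous spectrum, IV. Hausdorff dimensions, rank one perturbations, and localization, \emph{J. Anal. Math.} \textbf{69} (1996), 153--200.

\bibitem{DRVW} A.~Deshpande, L.~Rademacher, S.~Vempala, G.~Wang, Matrix approximation and projective clustering via volume sampling, \emph{Theory Comput.} \textbf{2} (2006), 225--247.

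\bibitem{F} K.~Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{G} I.~Guarneri, Spectral properties of quantum diffusion on discrete lattices, \emph{Europhys. Lett.} \textbf{10} (1989), 95--100.

\bibitem{GM} I.~Guarneri, G.~Mantica, Multifractal energy spectra and their dynamical implications, \emph{Phys. Rev. Lett.} \textbf{73} (1994), 3379--3382.

\bibitem{GS1} I.~Guarneri, H.~Schulz-Baldes, Lower bounds on wave packet propagation by packing dimensions of spectral measures, \emph{Math. Phys. Electron. J.} \textbf{5} (1999), Paper~1.

\bibitem{GS2} I.~Guarneri, H.~Schulz-Baldes, Upper bounds for quantum dynamics governed by Jacobi matrices with self-similar spectra, \emph{Rev. Math. Phys.} \textbf{11} (1999), 1249--1268.

\bibitem{JS} S.~Jitomirskaya, H.~Schulz-Baldes, Upper bounds on wavepacket spreading for random Jacobi matrices, \emph{Comm. Math. Phys.} \textbf{273} (2007), 601--618.

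\bibitem{KKL} R.~Killip, A.~Kiselev, Y.~Last, Dynamical upper bounds on wavepacket spreading, \emph{Amer. J. Math.} \textbf{125} (2003), 1165--1198.

\bibitem{K} W.~K\"onig, Orthogonal polynomial ensembles in probability theory, \emph{Probab. Surv.} \textbf{2} (2005), 385--447.

\bibitem{L} Y.~Last, Quantum dynamics and decompositions of singular continuous spectra, \emph{J. Funct. Anal.} \textbf{142} (1996), 406--445.

\bibitem{Sch} I.~J.~Schoenberg, On P\'olya frequency functions. I, \emph{J. Anal. Math.} \textbf{1} (1951), 331--374.

\bibitem{S} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory}, American Mathematical Society, 2005.

\bibitem{T1} S.~Tcheremchantsev, How to prove dynamical localization, \emph{Comm. Math. Phys.} \textbf{221} (2001), 27--56.

\bibitem{T2} S.~Tcheremchantsev, Dynamical analysis of Schr\"odinger operators with growing sparse potentials, \emph{Comm. Math. Phys.} \textbf{253} (2005), 221--252.

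\end{thebibliography}

\end{document}
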